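# A short proof of the structure theorem for Neumann domains of planar analytic eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anoop, Bobkov and Ghosh defined Neumann domains and Neumann lines for planar Laplace eigenfunctions with arbitrary degenerate critical points, and proved a structure theorem for them. We give a short, self-contained proof of the full theorem. We label each regular point by the way its gradient line ends, and show that the label is locally constant outside finitely many gradient lines. The argument also answers two questions from their paper.

## 1. The theorem

We use the setting of [3]. Let $\Omega\subset\mathbb R^2$ be a bounded domain whose boundary is the disjoint union of two compact sets $\Gamma^D$ and $\Gamma^N$, either of which may be empty. The set $\Gamma^N$ consists of finitely many disjoint analytic Jordan curves, while $\Gamma^D$ may have corners. Let $u$ be a nonconstant real analytic function on a connected open set $V\supset\overline\Omega$ such that, for some $\lambda>0$,
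$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma^D,\qquad \partial_\nu u=0\ \text{ on }\Gamma^N .$$
By analyticity, the equation holds in all of $V$.

The domain has no slits or punctures, that is, $\Omega=\operatorname{Int}\overline\Omega$. This follows from the assumption in [3] that eigenfunctions extend analytically: the first eigenfunction is then nonnegative and superharmonic in $\operatorname{Int}\overline\Omega$, so it cannot vanish there. Interiors, closures and boundaries are always taken in $\mathbb R^2$.

Let $\mathcal C$ be the set of critical points of $u$ in $\overline\Omega$. A *saddle* is a critical point that is not a local extremum of $u$ in $V$, and $\mathcal S$ is the set of saddles in $\overline\Omega$. A *flow line* is a maximal nonconstant solution curve of $\dot z=-\nabla u(z)$ in $\overline\Omega$. The function $u$ strictly decreases along it. Define the following sets.

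- $G$ is the set of points of $\Omega$ whose flow line reaches $\Gamma^D$ in finite positive or negative time.
- $W$ is the set of points of $\Omega$ whose flow line tends to a local maximum as $t\to-\infty$ and to a local minimum as $t\to+\infty$.
- For $r\in\mathcal S$, the set $L(r)$ consists of $r$ and all flow lines that tend to $r$ as $t\to+\infty$ or as $t\to-\infty$.

Put $L=\bigcup_{r\in\mathcal S}\overline{L(r)}$, $\ Y=\bigcup_{r\in\mathcal S}\partial L(r)$, and
$$\mathcal N=\overline{(\partial G\cup\partial W\cup Y)\setminus\Gamma^D},\qquad \mathcal D=(G\cup W\cup\operatorname{Int}L)\setminus Y .$$
The set $\mathcal N$ is the *Neumann line set*, and the components of $\mathcal D$ are the *Neumann domains*. The components of $G\setminus Y$ are the *boundary* Neumann domains. All other Neumann domains are *inner*.

**Theorem** ([3, Theorem 3.8]). *The Neumann domains have the following properties.*

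(i) *Each Neumann domain is open.*

(ii) *There are finitely many Neumann domains.*

(iii) *$u$ changes sign in every inner Neumann domain.*

(iv) *$u$ is strictly positive or strictly negative in every boundary Neumann domain.*

*The Neumann line set has the following properties.*

(1) *$\Gamma^N\subset\mathcal N$ and $\mathcal C\subset\mathcal N$.*

(2) *$\Omega=\mathcal D\cup(\mathcal N\setminus\partial\Omega)$, and the Neumann domains are the components of $\Omega\setminus\mathcal N$.*

(3) *$\mathcal N$ consists of finitely many flow lines, isolated critical points and arcs of critical points. Every isolated critical point is an end point of a flow line in $\mathcal N$ or an isolated point of $\mathcal N$.*

(4) *$\mathcal N$ has finite length, and $\partial_\nu u=0$ along every flow line and every arc of critical points in $\mathcal N$.*

### Previous work

Neumann domains were proposed by Zelditch [13] and by McDonald and Fulling [11]. Weinberger's effectless cut [12] is a precursor. Band and Fajman [5] proved the structure theorem for Morse eigenfunctions.

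The only proof of the general theorem known to me is that of [3]. Kislitsyn [8] relies on that paper, and the related works [2, 4] concern first eigenfunctions. The proof in [3] passes through about thirty lemmas, propositions and corollaries, and describes each of $\partial G$, $\partial W$ and $\partial L(r)$ by a case analysis. It also imports:

- normal forms at fully degenerate critical points (Hartman–Wintner, Kuiper);
- the analytic Morse–Sard theorem and the finiteness of the singular nodal set;
- the Łojasiewicz inequality and the stability theorem of [1];
- the Morse–Bott stable manifold theorem;
- a divergence theorem for nonsmooth domains.

### What is new

The proof below imports none of these results and no lemma of [3]. It uses calculus, basic ODE theory, the implicit function and identity theorems for analytic functions, and the Jordan curve theorem. There are three simplifications.

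1. We never describe $\partial G$, $\partial W$ or $\partial L(r)$ individually. At regular points of $\Omega$, their union is the discontinuity set $\Sigma$ of one finite-valued function. We prove directly that $\mathcal N=\mathcal C\cup\Gamma^N\cup\overline\Sigma$ and read off the theorem. This removes the case analysis and the study of these boundaries along critical curves. (A similar formula is noted in [3, Remark 3.7] as a consequence of the theorem.)
2. One pigeonhole argument on a circle treats all saddles, whether degenerate or not, in $\Omega$ or on $\partial\Omega$. It needs no description of level sets.
3. Invariance of area replaces the divergence theorem, so the regularity of Neumann domains plays no role.

Section 6 answers questions (2) and (3) of [3, Section 8]. It is not needed for the theorem.

Several ingredients are classical ideas, which we prove in the form needed. The length estimate and its use at minima come from Łojasiewicz [10]; see also [1, 9]. Counting tangencies with a circle goes back to Bendixson [6]. Liouville's formula is used to avoid boundary regularity of gradient basins in [7]. Kislitsyn [8] showed, using [3], that if one flow line in a Neumann domain starts at a maximum, then all do.

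## 2. Three elementary lemmas

Fix a compact neighbourhood $K\subset V$ of $\overline\Omega$. Let $\phi_t$ be the flow of a smooth, compactly supported vector field on $\mathbb R^2$ that equals $-\nabla u$ on $K$. The word *orbit* refers to this flow. Replacing $u$ by $-u$ reverses time, so every statement about forward orbits has a backward counterpart.

**Lemma 1.** *Let $p\in V$ be a zero of $\nabla u$.*

(a) *Either $p$ is an isolated zero of $\nabla u$, or the zeros near $p$ form an analytic arc of local extrema. If $u(p)=0$, then $p$ is a saddle.*

(b) *There are $C>0$ and $\theta\in(0,1)$ such that $|u-u(p)|^\theta\le C|\nabla u|$ near $p$.*

*Proof.* Take $p=0$ and write $z=(x,y)$.

Suppose $u(0)=0$. Let $P$ be the first nonzero homogeneous term of the Taylor series, of degree $k\ge2$. Since $\Delta u=-\lambda u=O(|z|^k)$, the polynomial $P$ is harmonic. Thus $P=\operatorname{Re}\big(a(x+iy)^k\big)$ with $a\neq0$. It changes sign, so $0$ is a saddle. Also $|\nabla P|=k|a||z|^{k-1}$, so near $0$ we have $|\nabla u|\ge c|z|^{k-1}\ge c'|u|^{1-1/k}$ with $c,c'>0$. This proves (a) and (b) in this case.

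Suppose $u(0)\ne0$. Then $\Delta u(0)\ne0$, say $u_{yy}(0)\ne0$. Near $0$ the set $\{u_y=0\}$ is an analytic graph $y=g(x)$, and
$$u(x,y)=u(x,g(x))+(y-g(x))^2\,b(x,y),$$
where $b$ is analytic and $b(0)\ne0$. In the analytic coordinates $x$ and $\eta=(y-g(x))\sqrt{|b|}$, this reads
$$u-u(0)=h(x)\pm\eta^2,\qquad h(0)=h'(0)=0 .$$
The change of coordinates alters $|\nabla u|$ by a bounded factor. If $h\equiv0$, the critical points form the arc of extrema $\{\eta=0\}$, and (b) holds with $\theta=1/2$. Otherwise $h$ vanishes to a finite order $k\ge2$, and the critical point is isolated. Then (b) holds with $\theta=1-1/k$, because $|h|^\theta+|\eta|^{2\theta}\le C|h'|+|\eta|$ near $0$. ∎

By (a) and compactness, $\mathcal S$ is finite, and $\mathcal C\cap\Gamma^D\subset\mathcal S$.

Let $p$ be a nonisolated point of $\mathcal C$, so that $p\notin\Gamma^D$. By the identity theorem, a short critical arc through $p$ either lies in $\Gamma^N$ or meets $\partial\Omega$ at most at $p$. This arc, or one of its halves, is therefore a neighbourhood of $p$ in $\mathcal C$. Compactness gives:

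> **(C)** $\mathcal C$ is a finite union of isolated points and compact analytic arcs. Each arc lies in $\Gamma^N$ or meets $\partial\Omega$ at most once.

**Lemma 2.** *There is a continuous increasing function $F:\mathbb R\to\mathbb R$ such that every piece of orbit running in $K$ from $a$ to $b$ has length at most $F(u(a))-F(u(b))$. Hence a half-orbit that stays in $K$ has finite length and converges to a zero of $\nabla u$.*

*Proof.* The inequality of Lemma 1(b) holds trivially near regular points too. Cover $K$ by finitely many neighbourhoods on which it holds, with data $p_j,C_j,\theta_j$. At all regular points of $K$,
$$\frac1{|\nabla u|}\le f(u),\qquad\text{where } f(s)=\sum_j C_j|s-u(p_j)|^{-\theta_j}.$$
The function $f$ is locally integrable. Let $F$ be a primitive of it. A nonconstant orbit parametrized by the value of $u$ has speed $1/|\nabla u|$, which gives the length bound. A half-orbit of finite length converges, and its limit is fixed by the flow. ∎

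**Lemma 3.** *If $A\subset\Omega$ is nonempty and open, and $\phi_t(A)=A$ for all $t$, then $u$ changes sign in $A$.*

*Proof.* The area of $A$ equals $\int_A\det D\phi_t$ for all $t$. Differentiating at $t=0$ gives
$$0=\int_A\operatorname{div}(-\nabla u)=\lambda\int_A u .$$
By analyticity, $u\not\equiv0$ on $A$. ∎

## 3. How flow lines end

Since $\nabla u$ is tangent to $\Gamma^N$, the set $\Gamma^N$ is invariant under the flow. So no orbit starting in $\Omega$ meets it.

Near a regular point of $\Gamma^D$, the set $\{u=0\}$ is a smooth arc transverse to the flow. It cuts a small neighbourhood into two connected halves, neither of which meets $\partial\Omega$. Since $\Omega=\operatorname{Int}\overline\Omega$, one half lies in $\Omega$ and the other lies outside $\overline\Omega$. So an orbit that reaches $\Gamma^D$ from $\Omega$ leaves $\overline\Omega$ at once.

Let $R=\Omega\setminus\mathcal C$. This set is open, and it is dense in $\overline\Omega$ by (C). The forward orbit of $z\in R$ either first leaves $\Omega$ at a regular point $z^+\in\Gamma^D$, or stays in $\Omega$ and, by Lemma 2, converges to a point $z^+\in\mathcal C$. Using two symbols $\mathsf d$ and $\mathsf e$, define
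$$\tau^+(z)=\begin{cases}\mathsf d&\text{if } z^+\text{ is a regular point of }\Gamma^D,\\ \mathsf e&\text{if } z^+\text{ is a local extremum},\\ r&\text{if } z^+=r\in\mathcal S.\end{cases}$$
Define $z^-$ and $\tau^-(z)$ in the same way from the backward orbit. Then
$$\begin{gathered}G=\{\tau^+=\mathsf d\}\cup\{\tau^-=\mathsf d\},\qquad W=\{\tau^+=\tau^-=\mathsf e\},\\ L(r)\cap R=\{\tau^+=r\}\cup\{\tau^-=r\}.\end{gathered}\tag{$*$}$$
In particular, these finitely many sets cover $R$.

Let $\Sigma^\pm$ be the set of points of $R$ at which $\tau^\pm$ is not locally constant, and put $\Sigma=\Sigma^+\cup\Sigma^-$. The set $\Sigma$ is closed in $R$. We call a flow line that meets $\Sigma$ a *separatrix*.

If $z$ and $\phi_t(z)$ lie in $\Omega$ and the orbit between them stays in $\Omega$, the same holds for all points near $z$. So $\tau^\pm\circ\phi_t=\tau^\pm$ near any such $z\in R$. Hence:

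> **(I)** If a flow line meets $\Sigma^\pm$, then its whole part in $\Omega$ lies in $\Sigma^\pm$.

**Lemma 4.** *If $z\in\Sigma^+$, then $z^+$ is a saddle.*

*Proof.* We have $\tau^+(z)=\mathsf d$ exactly when $\phi_t(z)\notin\overline\Omega$ for some $t>0$. This is an open condition, so such points are not in $\Sigma^+$.

Suppose $\tau^+(z)=\mathsf e$. Since $u$ decreases along the flow line, $q=z^+$ is a local minimum. Choose a closed disc $B\subset K$, with centre $q$ and radius $\varepsilon$, that misses $\Gamma^D\cup\mathcal S$ and on which $u\ge u(q)$. All points $w$ in some open neighbourhood $U\subset B$ of $q$ satisfy
$$|w-q|+F(u(w))-F(u(q))<\varepsilon .$$
By Lemma 2, their forward orbits never reach $\partial B$. Hence $\tau^+=\mathsf e$ on the open set $U\cap R$. The flow line of $z$ meets this set, so $z\notin\Sigma^+$ by (I). ∎

For each $r\in\mathcal S$, fix a closed disc $B_r\subset K$ centred at $r$ that contains no other zero of $\nabla u$. Take it so small that it misses each of $\Gamma^D$, $\Gamma^N$ that does not contain $r$. By Lemma 2, *every half-orbit that stays in $B_r$ converges to $r$.*

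**Lemma 5.** *There are only finitely many separatrices.*

*Proof.* Suppose not. By Lemma 4, the finiteness of $\mathcal S$ and time reversal, we may assume that infinitely many flow lines meeting $\Sigma^+$ tend to one saddle $r$ as $t\to+\infty$. None of their orbits lies entirely in $B_r$, since it would then tend to $r$ at both ends while $u$ strictly decreases. So each of these orbits has a last point on the circle $\partial B_r$. Distinct flow lines give distinct last points, with disjoint forward orbits.

The radial derivative of $u$ is analytic on $\partial B_r$. It is nonzero at a maximum point of $u|_{\partial B_r}$, because $\nabla u\ne0$ there. So it has finitely many zeros. Hence three of the last points, $a,b,c$, lie in this order on an arc $[a,c]\subset\partial B_r$ that contains no such zero. The field $-\nabla u$ points strictly into $B_r$ at $a$, and therefore on all of $[a,c]$.

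The arc $[a,c]$, the forward orbits of $a$ and $c$, and the point $r$ form a Jordan curve. Let $T\subset B_r$ be the open region it bounds. An orbit starting in $T$ cannot have a first point on $\partial T$:

- it cannot reach the fixed point $r$;
- if it reached $\phi_s(a)$ or $\phi_s(c)$ with $s>0$, it would have been on $\partial T$ slightly earlier;
- if it reached $[a,c]$, it would have been outside $B_r$ slightly earlier.

So every forward orbit starting in $T$ stays in $T$ and converges to $r$. In particular, $u>u(r)$ on $T$. It follows that $T$ misses $\Gamma^D$: if $r\in\Gamma^D$, then $u>0$ on $T$, and otherwise all of $B_r$ misses $\Gamma^D$. Thus $\tau^+=r$ on the open set $T\cap\Omega$.

Near $b$ the curve $\partial T$ coincides with $\partial B_r$, so $T$ contains all interior points of $B_r$ near $b$. The orbit of $b$ therefore enters $T$ and stays there. So the flow line corresponding to $b$ meets $T\cap\Omega$, where $\tau^+$ is constant. This contradicts (I). ∎

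## 4. Identifying the Neumann lines and domains

**Proposition 6.** *We have $\mathcal N=\mathcal C\cup\Gamma^N\cup\overline\Sigma$ and $\mathcal D=R\setminus\Sigma=\Omega\setminus\mathcal N$.*

*Proof.* Put $E=\partial G\cup\partial W\cup Y$.

*Step 1: $E\cap R=Y\cap R=\Sigma$.* Let $z\in R\setminus\Sigma$. By $(*)$, each of $G$, $W$, $L(r)$ either contains or misses a neighbourhood of $z$. So $z\notin E$.

Now let $z\in\Sigma$, say $z\in\Sigma^+$. By Lemma 4, $r=z^+$ is a saddle, so $z\in L(r)$ and $u(z)>u(r)$. Arbitrarily near $z$ there are points $w$ with $\tau^+(w)\ne r$. They also satisfy $\tau^-(w)\ne r$, because $u(w)>u(r)$. Hence $z\in\partial L(r)\subset Y$.

*Step 2: $E=\partial\Omega\cup\mathcal C\cup\Sigma$ and $\mathcal D=R\setminus\Sigma$.* First, $\operatorname{Int}L(r)\subset R$. Indeed, $\operatorname{Int}L(r)\subset\operatorname{Int}\overline\Omega=\Omega$, and $r$ is the only critical point in $L(r)$. If $L(r)$ contained a disc about $r$, then $u-u(r)$ would have no zero on the punctured disc, and $r$ would be an extremum.

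Thus the finitely many sets $G$, $W$, $L(r)$ cover the dense set $R$, and their interiors lie in $R$. So every point of $\overline\Omega\setminus R=\partial\Omega\cup\mathcal C$ lies on the boundary of one of them. With Step 1, this gives the formula for $E$.

Outside $Y$, the sets $\operatorname{Int}L(r)$, $L(r)$ and $\overline{L(r)}$ coincide. Hence so do $\bigcup_r\operatorname{Int}L(r)$, $\bigcup_rL(r)$ and $\operatorname{Int}L$. Therefore $\mathcal D=R\setminus Y=R\setminus\Sigma$.

*Step 3: $\mathcal C\cap\Gamma^D\subset\overline\Sigma$.* Let $r\in\mathcal C\cap\Gamma^D$, so that $r$ is a saddle with $u(r)=0$. After replacing $u$ by $-u$ if necessary, there are points $z_n\in\Omega\cap B_r$ with $z_n\to r$ and $u(z_n)>0$.

Since $u$ increases backward in time, the backward orbit of $z_n$ stays in $\Omega$ and does not converge to $r$. So it reaches $\partial B_r$, for the first time at a point $w_n=\phi_{-t_n}(z_n)$. As $r$ is a fixed point, $t_n\to\infty$. Hence the forward orbit of any limit point $w$ of $(w_n)$ stays in $B_r\cap\overline\Omega$. It converges to $r$, so $u>0$ along it, and thus it lies in $\Omega$.

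The set $A=\{\tau^+=r\}$ is therefore nonempty. Since $u>0$ on $A$, backward orbits from $A$ never reach $\Gamma^D$, so $\phi_t(A)=A$ for all $t$. By Lemma 3, $A$ is not open. Hence $A$ meets $\Sigma^+$, and $r\in\overline\Sigma$ by (I).

Steps 2 and 3 give $\mathcal N=\overline{E\setminus\Gamma^D}=\mathcal C\cup\Gamma^N\cup\overline\Sigma$. Since $\Sigma$ is closed in $R$, we also get $\Omega\setminus\mathcal N=R\setminus\Sigma$. ∎

## 5. Proof of the theorem

**(i), (1), (2).** These are immediate from Proposition 6.

**(iii), (iv).** By Proposition 6, $\tau^+$ and $\tau^-$ are constant on each Neumann domain $D$. By $(*)$, either $D\subset G$ or $D\cap G=\emptyset$. Since $G\setminus Y=G\cap\mathcal D$, these are the boundary case and the inner case respectively.

By strict monotonicity, a flow line that reaches $\Gamma^D$ has no other zero of $u$. So $u\ne0$ on $G$, which gives (iv).

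If $D$ is inner, the whole orbit of each $z\in D$ lies in $R$, and it misses $\Sigma$ by (I). Being connected, it lies in $D$. Lemma 3 now gives (iii).

**(3).** On each component of $\Gamma^N$, the analytic function $|\nabla u|^2$ vanishes where $u$ is largest. Either it vanishes identically, or its finitely many zeros cut the component into finitely many flow lines. By (I) and Lemma 5, $\overline\Sigma$ consists of finitely many flow lines and their end points.

So $\mathcal N$ is the union of $\mathcal C$ and finitely many flow lines, and $\mathcal C$ is described by (C). An isolated point of $\mathcal C$ that is not an end point of one of these flow lines has positive distance from each of them. It is therefore isolated in $\mathcal N$.

**(4).** The flow lines have finite length by Lemma 2, and the critical arcs have finite length by (C). The gradient is tangent to the former and vanishes on the latter.

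**(ii).** Remove from $\Omega$ the isolated critical points and the end points of the separatrices. These are finitely many points, so the remaining open set $\Omega'$ is connected.

Near each of its points, $M=\mathcal N\cap\Omega'$ coincides with a single separatrix or with the arc of Lemma 1(a). Separatrices are embedded, since $u$ is strictly monotone on them. So $M$ is a relatively closed one-dimensional submanifold of $\Omega'$. By (C) and Lemma 5, it has finitely many components, say $m$. The Neumann domains are the components of $\Omega'\setminus M$. If $m=0$, there is just one. If $m>0$, the closure of each meets $M$, because $\Omega'$ is connected.

Let $e$ be a component of $M$. Each point of $e$ has a neighbourhood that $M$ cuts into two connected halves, and each half lies in one Neumann domain. So for every Neumann domain $D$, the set $e\cap\overline D$ is open and closed in $e$. It is therefore empty or equal to $e$, and it equals $e$ for at most two domains $D$. Hence there are at most $\max(1,2m)$ Neumann domains. ∎

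## 6. Two further consequences

The following statements were left as questions (2) and (3) in [3, Section 8]. For their counterparts in the Morse case, see [5].

**Corollary 7.**

(a) *If $D$ is an inner Neumann domain, then $D\cap\{u>0\}$ and $D\cap\{u<0\}$ are nonempty and connected. So $D$ meets exactly two nodal domains.*

(b) *If all critical points are isolated and $\mathcal S\ne\emptyset$, then every Neumann domain is simply connected.*

*Proof.* (a) Let $z\in D$. We claim that $u(z^+)<0$. If $z^+$ is a local minimum, then $\lambda u(z^+)=-\Delta u(z^+)\le0$, and $u(z^+)\ne0$ by Lemma 1(a). If $z^+$ is a saddle $r$, then $\tau^+=r$ throughout $D$. So $u>u(r)$ on $D$, and (iii) forces $u(r)<0$. Likewise $u(z^-)>0$.

Thus every flow line in $D$ crosses the smooth curve $J=D\cap\{u=0\}$ exactly once, and transversally. So $(w,t)\mapsto\phi_t(w)$ is a bijective local diffeomorphism $J\times\mathbb R\to D$. Hence $J$ is connected. The two sets in (a) are the images of $J\times(-\infty,0)$ and $J\times(0,\infty)$.

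(b) If $D$ is inner, let $J$ be as above. If $D$ is a boundary domain, we may assume $\tau^-=\mathsf d$ on $D$, and we put $J=\{z^-:z\in D\}$. By transversality, $J$ is open in the smooth curve $\Gamma^D\setminus\mathcal C$, and the flow gives a diffeomorphism $J\times(0,\infty)\to D$. In both cases $J$ is a connected one-dimensional manifold. It suffices to show that $J$ is not a circle, so suppose that it is.

The map $z\mapsto z^+$ is locally constant on $D$. This is clear if $\tau^+$ is a saddle. If $\tau^+=\mathsf e$, it follows from the proof of Lemma 4, with $B$ containing only one point of $\mathcal C$. So $z^+$ is a single point $q$. By Dini's theorem, $u\circ\phi_t\to u(q)$ uniformly on $J$ as $t\to+\infty$. By Lemma 2, $\phi_t\to q$ uniformly on $J$.

If $D$ is inner, the same argument applies as $t\to-\infty$. The nonempty bounded open set $D$ then has only two boundary points, which is impossible.

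If $D$ is a boundary domain, then $\partial D=J\cup\{q\}$. So $D$ is open and closed in the connected set $\Omega\setminus\{q\}$, and hence equals it. It follows that $\overline\Omega=D\cup J\cup\{q\}$, so $\mathcal C=\{q\}$ and $\Gamma^N=\emptyset$. Since $u(q)<0$, the point $q$ lies in $\Omega$. It is a minimum, because $u>u(q)$ on $D$. This contradicts $\mathcal S\ne\emptyset$. ∎
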